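# K-moduli of quadrics blown up along two linear sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheltsov and Thompson found the K-polystable limits of the blow-ups of a quadric threefold along two disjoint conics, and showed that their moduli space is $\mathbb P^2$. We treat blow-ups of an $n$-dimensional quadric along two transversal linear sections of codimension $m$, for all $m\ge2$ and $n\ge 2m-1$. They are K-semistable exactly when $n\le 2m+1$ or $(n,m)=(6,2)$. In these cases we find all K-semistable and K-polystable limits, identify the K-moduli stack, and prove that the K-moduli space is $\mathbb P^m$.

## 1. Introduction

We work over $\mathbb C$.

### Previous results

Mori–Mukai family №3.10 consists of the blow-ups of a smooth quadric threefold along two disjoint smooth conics. Süß [Sü] found Kähler–Einstein members, and the smooth K-polystable members were classified in [ACC+, §5.17]. Cheltsov and Thompson [CT] found all K-polystable limits and proved that they form a connected component $\mathbb P^2$ of the K-moduli space. Several other threefold families have been described since, for example in [CFFK, KLPZ, CKSZ].

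In arbitrary dimension, Delcroix [De] decided which blow-ups of a quadric along *one* smooth linear section are Kähler–Einstein. Those varieties are spherical and have no moduli. We know of no earlier treatment of the families below in dimension at least four.

### The result

Fix $m\ge2$ and $e\ge1$, and put $n=2m+e-2$. Use coordinates $x,y\in\mathbb C^m$ and $w\in\mathbb C^e$ on $\mathbb P^{n+1}$. Let
$$P=\{([x:y:w],[\bar x],[\bar y]) : x\in\mathbb C\bar x,\ y\in\mathbb C\bar y\}\subset\mathbb P^{n+1}\times\mathbb P^{m-1}\times\mathbb P^{m-1},$$
with first projection $\pi$. For a quadratic form $q=a(x)+2b(x,y)+c(y)$, set
$$Q_q=\{w_1^2+\dots+w_e^2=q(x,y)\}\subset\mathbb P^{n+1},\qquad X_q=\pi^{-1}(Q_q).$$
Regarding $a,b,c$ as matrices, define a binary form $F_q$ of degree $m$ by
$$F_q(s^2,t^2)=\det\begin{pmatrix}sa&tb\\ tb^T&sc\end{pmatrix},\tag{1}$$
and let $\mathcal U=\{q:F_q\neq0\}$.

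Let $\Gamma\subset \mathrm{PGL}_{n+2}$ be generated by $\mathrm{GL}_m\times \mathrm{GL}_m\times \mathrm O(e)$ and the swap $\iota:x\leftrightarrow y$. This group permutes the quadrics $Q_q$ and acts on $\mathcal U$. Call $q$ *diagonal* if
$$q=\sum_{i=1}^m q_i,\qquad q_i=\lambda_i(x_i^2+y_i^2)+2\mu_ix_iy_i,\qquad(\lambda_i,\mu_i)\ne(0,0).$$
In that case $F_q(s^2,t^2)=\prod_i(\lambda_i^2s^2-\mu_i^2t^2)$.

**Theorem.** If $e\ge5$, or if $e=4$ and $m\ge3$, then no $X_q$ is K-semistable. In the remaining cases, namely $e\le3$ or $(m,e)=(2,4)$, the following hold.

1. $X_q$ is K-semistable if and only if $F_q\ne0$.
2. $X_q$ is K-polystable if and only if $q$ is $\Gamma$-equivalent to a diagonal form.
3. The map $q\mapsto X_q$ identifies $[\mathcal U/\Gamma]$ with a connected component of the K-moduli stack. In particular, every K-semistable limit of these varieties is again some $X_q$.
4. The corresponding connected component of the K-moduli space is isomorphic to $\mathbb P^m$, via $X_q\mapsto[F_q]$.

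**Corollary.** Let $m\ge 2$ and $n\ge2m-1$. Let $Z_1,Z_2$ be smooth linear sections of codimension $m$ of a smooth $n$-dimensional quadric, meeting transversally (so disjoint if $n=2m-1$). Let $X$ be obtained by blowing up $Z_1$ and then the strict transform of $Z_2$. Then $X$ is K-semistable if and only if $n\le2m+1$ or $(n,m)=(6,2)$. In these cases a general such $X$ is K-polystable.

The main theorem of [CT] is the description of the K-polystable limits for $(m,e)=(2,1)$. For that case we add the classification of all K-semistable limits and the identification of the stack. All cases with $n\ge4$ are, to our knowledge, new. The proof does not use the results of [CT].

### Method and tools

We reduce the valuative criterion on $X_q$ to an inequality for the discriminant $b^2-ac$ on $\mathbb P^{m-1}\times\mathbb P^{m-1}$. We prove that inequality by splitting linear systems under a reflection and then degenerating them. The degeneration uses the compatible bases of Abban and Zhuang [AZ]. The use of reflections is in the spirit of the covering method of [AGP]. The passage to moduli follows the pattern of [CT, §6].

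For a divisorial valuation $v$ over a klt Fano variety $X$, let $A_X(v)$ be its log discrepancy. Let $S_X(v)$ be the limit of $1/k$ times the largest mean vanishing order of a basis of $H^0(X,-kK_X)$. K-semistable varieties are klt by convention. We use the following results.

* **(K1)** If $X$ is K-semistable, then $A_X(v)\ge S_X(v)$ for all divisorial $v$ (Fujita, Li; see [Xu]).
* **(K2)** If a reductive group $G$ acts on $X$ and $A_X(v)>S_X(v)$ for all $G$-invariant divisorial $v$, then $X$ is K-polystable [Zh, Corollary 4.14].
* **(K3)** K-semistability is open in $\mathbb Q$-Gorenstein families of klt Fano varieties (Blum–Liu–Xu; see [Xu]).
* **(K4)** K-semistable Fano varieties of fixed dimension and volume form a finite type stack $\mathcal M^K$. It has a projective good moduli space $M^K$, whose closed points are the K-polystable varieties [Xu].

We also use semicontinuity of log canonical thresholds and inversion of adjunction on smooth varieties [La, §9.5].

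## 2. The varieties $X_q$

The variety $P$ is smooth and toric. It has Cox coordinates $\bar x,\bar y,s_1,s_2,w$, with $x=s_1\bar x$ and $y=s_2\bar y$. Let $H,H_1,H_2$ be the hyperplane classes of the three factors, and let $E_i=\{s_i=0\}\sim H-H_i$. Then $K_P=\pi^*K_{\mathbb P^{n+1}}+(m-1)(E_1+E_2)$. Since $X_q\in|2H|$,
$$-K_{X_q}=nH-(m-1)(E_1+E_2)=eH+(m-1)(H_1+H_2),$$
which is ample. The fibres of $X_q\to Y:=\mathbb P^{m-1}\times\mathbb P^{m-1}$ are quadrics of dimension $e$, so $X_q$ is connected.

**Lemma 2.1.** If $q\in\mathcal U$, then $X_q$ is normal with Gorenstein canonical singularities.

*Proof.* It suffices to show that, at each singular point, the Hessian of
$$\textstyle\sum w_j^2-s_1^2a(\bar x)-2s_1s_2b(\bar x,\bar y)-s_2^2c(\bar y)$$
has rank at least $3$. The singularity is then the total space of a deformation of an $A_1$ surface singularity, hence canonical.

At a singular point $w=0$, so $(s_1,s_2)\ne(0,0)$. If $s_1s_2\neq0$, the Hessian has rank $e+\operatorname{rk}q$. Here $\operatorname{rk}q\ge2$, because otherwise the matrix in (1) has rank at most $2<2m$.

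Otherwise, say $s_2=0\ne s_1$. Then $a\bar x=0$. As $F_q\ne0$, this forces $b^T\bar x\ne0$. So some second derivative $\partial_{s_2}\partial_{\bar y_j}$ is nonzero, while $\partial_{\bar y_j}^2$ vanishes. The rank is therefore at least $e+2$. ∎

Let $\mathcal D$ be the compact set of diagonal forms with $|\lambda_i|^2+|\mu_i|^2=1$ for all $i$. Every diagonal form is equivalent to one in $\mathcal D$.

**Lemma 2.2.** A general $q$ is equivalent to a diagonal form. The orbit closure of every $q\in\mathcal U$ contains a diagonal form. Two diagonal forms with proportional $F_q$ are equivalent.

*Proof.* For general $q$ we may take $a=c=I$, with $bb^T$ having distinct nonzero eigenvalues $\mu_i^2$. An orthonormal eigenbasis $u_i$ of $bb^T$ and the orthonormal basis $b^Tu_i/\mu_i$ diagonalise $q$. The last assertion follows by permuting indices and rescaling coordinates.

For the second assertion, let $\Gamma_0\subset\mathrm{GL}_m\times\mathrm{GL}_m$ be given by $\det g_1\det g_2=1$. The coefficients of $F_q$ are $\Gamma_0$-invariant, so the points of $\mathcal U$ are GIT semistable.

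If $M$ is the matrix of a form in $\mathcal D$, both diagonal blocks of $M^*M$ equal $I$. The derivative of $\|g^TMg\|^2$ at the identity in a direction $\xi\in\operatorname{Lie}\Gamma_0$ is thus $4\operatorname{Re}\operatorname{tr}(M^*M\xi)=0$. By Kempf–Ness [KN], the $\Gamma_0$-orbit of $M$ is closed.

The image of $\mathcal D$ in the projective GIT quotient by $\Gamma_0$ is compact. It is dense by the first assertion, so it is the whole quotient. Hence a nonzero multiple of $q\in\mathcal U$ has the same invariants as some $q_0\in\mathcal D$, and so has $q_0$ in its orbit closure. ∎

## 3. Anticanonical sections and numerical estimates

Let $\mathcal H_d$ be the space of harmonic polynomials of degree $d$ in $w$. The nonzero $\mathcal H_d$ are pairwise non-isomorphic irreducible $\mathrm O(e)$-modules, and $\mathbb C[w]=\mathbb C[\sum w_j^2]\otimes\bigoplus_d\mathcal H_d$. Let $W_{i,j}$ be the space of forms of bidegree $(i,j)$ in $(x,y)$.

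For $k\ge2$, all sections of $-kK_{X_q}$ lift to $P$, because nef line bundles on $P$ have no higher cohomology. Replacing $\sum w_j^2$ by $q$ gives
$$R_k:=H^0(X_q,-kK_{X_q})=\bigoplus_d\mathcal H_d\otimes V_{k,d},\qquad V_{k,d}=\bigoplus_{\substack{i+j=nk-d\\ i,j\ge(m-1)k}}W_{i,j}.\tag{2}$$

Let $\mathbb E_k$ denote the average over a basis $f(w)x^\alpha y^\beta$ of $R_k$ adapted to (2). As $k\to\infty$, the distribution of $(\alpha,\beta,d)/k$ converges to a probability measure on the polytope
$$\alpha,\beta\in\mathbb R_{\ge0}^m,\qquad|\alpha|,|\beta|\ge m-1,\qquad d=n-|\alpha|-|\beta|\ge0.$$
For $e\ge2$ its density is proportional to $d^{e-2}$. For $e=1$ it is uniform on the face $d=0$. Write $\mathbb E$ for its expectation. It is invariant under separate permutations of $\alpha$ and of $\beta$, and under $\alpha\leftrightarrow\beta$.

Define the rational number $\theta=m-\mathbb E|\alpha|$, and put $r=e-d$. Then
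$$\sigma:=\mathbb E\alpha_1=1-\frac\theta m,\qquad\mathbb Ed=e-2+2\theta,\qquad\mathbb Er=2-2\theta.\tag{3}$$

**Lemma 3.1.** We have $\theta\le\frac12$. If $e\le3$ or $(m,e)=(2,4)$, then $\theta>0$. Otherwise $\theta<0$.

*Proof.* Put $M=m-1$, $s=|\alpha|-M$ and $t=|\beta|-M$, so that $r=s+t$. The density of $(s,t)$ is proportional to $(1+s/M)^M(1+t/M)^Md^{e-2}$. For $e=1$, omit the last factor and restrict to $d=0$.

Write $(1+s/M)^M=\sum c_is^i/i!$. Then $c_0=c_1=1$, $c_2=1-1/M$ and $0\le c_i\le1$. Put $C_l=\sum_{i+j=l}c_ic_j\le l+1$. By Dirichlet's integral, the terms of total degree $l$ in $s,t$ have mass proportional to $C_le^l/(e+l)!$. For these terms the mean of $r$ is $e(l+2)/(e+l+1)\ge1$. Hence $\theta\le\frac12$, and $\theta$ has the sign of
$$T=\sum_{l\ge0}C_l\bigl(2-(e-2)l\bigr)\rho_l,\qquad\rho_l=\frac{e^l\,(e+1)!}{(e+l+1)!}.$$
The term with $l=0$ equals $2$.

* If $e\le2$, no term is negative.
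* If $e=3$, then $\rho_{3+j}\le\frac9{70}(\frac38)^j$. The negative terms have total size at most $\frac9{70}\sum_{j\ge0}(j+4)(j+1)(\frac38)^j=\frac9{70}\cdot\frac{1664}{125}<2$.
* If $e=4$ and $m=2$, then $T=2-\frac{16}{21}>0$.
* If $e=4$ and $m\ge3$, then $C_2\ge2$ and $C_3\ge1$, so $T\le2-\frac{32}{21}-\frac{16}{21}<0$.
* If $e\ge5$, the terms $l=1,2$ give $T\le2-\frac{10}7-\frac{25}{14}<0$. ∎

**Proof of the instability statement in the Theorem.** Suppose that $\theta<0$ and $X_q$ is klt. Let $D$ be a component of $X_q\cap\{\bar x_1=0\}$. The section $f(w)x^\alpha y^\beta$ vanishes along $D$ to order at least $\alpha_1$. So $S_{X_q}(D)\ge\sigma>1=A_{X_q}(D)$, and (K1) applies. ∎

**From now on we assume $0<\theta\le\frac12$.** In particular $\sigma<1$.

We need three more constants. Put
$$\kappa=\mathbb E\min(\alpha_1,\beta_1),\qquad\gamma=\tfrac12\,\mathbb E\min(\alpha_1+\beta_1,\alpha_2+\beta_2).$$
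If $N_i$ are the dimensions of the summands $W_{i,j}$ of $V_{k,d}$, put
$$\eta_{k,d}=\frac{\sum_{i<i'}\min(N_i,N_{i'})}{\sum_iN_i},\qquad\eta=\lim_{k\to\infty}\frac1k\mathbb E_k\,\eta_{k,d}.$$

**Lemma 3.2.** We have $\kappa+\theta<1$, $\ \gamma+\theta/2<1$ and $\eta+\theta<1$.

*Proof.* Condition on $|\alpha|=i$ and $|\beta|=j$. Then $\alpha,\beta$ are independent and uniform on simplices, so the mean of $\min(\alpha_1,\beta_1)$ is
$$\int_0^{\min(i,j)}\Bigl(\bigl(1-\tfrac ti\bigr)\bigl(1-\tfrac tj\bigr)\Bigr)^{m-1}dt\le\int_0^{(i+j)/2}\Bigl(1-\frac{2t}{i+j}\Bigr)^{2m-2}dt=\frac{i+j}{2(2m-1)}.$$
The inequality is strict for $i\ne j$. Thus $\kappa<\frac{m-\theta}{2m-1}\le1-\theta$, where the last step uses $\theta\le\frac12$.

Next condition on $\alpha_1+\alpha_2=i$ and $\beta_1+\beta_2=j$. The minimum defining $\gamma$ equals $\frac{i+j}2-|i\xi+j\xi'|$, where $\xi,\xi'$ are independent and uniform on $[-\frac12,\frac12]$. By symmetry and the triangle inequality, the mean of $|i\xi+j\xi'|$ is at least that of $\frac{i+j}2|\xi+\xi'|$, which is $\frac{i+j}6$. So $\gamma\le\frac23\sigma<\frac23$, which suffices.

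Finally, let $I=[m-1,m-1+r]$ and $f(s)=(s(n-d-s))^{m-1}$. Passing from Riemann sums to integrals gives
$$\eta=\mathbb E\left[\frac{\iint_{I\times I}\min(f(s),f(s'))\,ds\,ds'}{2\int_If}\right].$$
Since $f$ is nonconstant, replacing the minimum by the mean of $f(s)$ and $f(s')$ strictly increases this expression. So $\eta<\mathbb E\,r/2=1-\theta$. ∎

## 4. Reduction to the discriminant

Let $v$ be a valuation, trivial on $\mathbb C$, and let $V\neq0$ be a finite-dimensional space of functions or sections. Let $S(v;V)$ be the largest mean value of $v$ on a basis of $V$. It is attained by every basis compatible with the filtration defined by $v$. Any two filtrations of $V$ admit a common compatible basis [AZ, Lemma 3.1].

In this section and the next, $q$ is diagonal and $X=X_q$. After rescaling coordinates, every degenerate $q_i$ equals $(x_i+y_i)^2$. Let $G$ be the reductive group acting on $X$ generated by

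* $\mathrm O(e)$ and $\iota$;
* the sign changes $h_i:(x_i,y_i)\mapsto(-x_i,-y_i)$;
* the transpositions of indices $i,j$ with $q_i=q_j$.

Put $\Delta=b^2-ac\in W_{2,2}$. It is nonzero, because its coefficients $\mu_1^2-\lambda_1^2$, $-\lambda_1\lambda_2$ and $2\mu_1\mu_2$ cannot all vanish. For a valuation $u$ on $Y$, put
$$\bar S(u)=\limsup_{k\to\infty}\frac1k\,\mathbb E_k\,S(u;W_{|\alpha|,|\beta|}).$$
Let $p_i\in Y$ be the point at which only $x_i$ and $y_i$ are nonzero.

**Proposition 4.1.** Every $G$-invariant divisorial valuation $u$ on $Y$ satisfies
$$A_Y(u)\ge\bar S(u)+\tfrac\theta2u(\Delta).$$
The inequality is strict unless the centre of $u$ is a point $p_i$ with $q_i$ degenerate.

We prove this in Section 5. Here we deduce the main stability statement from it.

**Proposition 4.2.** If $q$ is diagonal, then $X_q$ is K-polystable.

*Proof.* Let $v$ be a $G$-invariant divisorial valuation on $X$. Its restriction $u$ to $K=\mathbb C(Y)$ is divisorial or trivial. In the trivial case put $A_Y(u)=0$. The centre of $u$ is $\iota$-invariant, so we may assume that neither $x_1$ nor $y_1$ vanishes identically on it.

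Put $\tau=x_1/y_1$. Since $\iota^*\tau=\tau^{-1}$, we have $v(\tau)=0$. View $R_k$ and the $w_j$ inside $\mathbb C(X)$ by setting $y_1=1$. View $W_{i,j}$ inside $K$ by dividing by $x_1^iy_1^j$. Then
$$V_{k,d}=\bigoplus\tau^iW_{i,j},\qquad \textstyle\sum w_j^2=q=a\tau^2+2b\tau+c.$$
By $\mathrm O(e)$-invariance, all nonzero linear forms in $w$ have the same value $\nu$, and $v(q)\ge2\nu$. Extend $v$ to an algebraic closure of $\mathbb C(X)$, which contains $\bar K$, and put
$$\delta=\sup_{\zeta\in\bar K}v(\tau-\zeta)\ge0.$$
If $\delta=0$, the residue of $\tau$ is transcendental over the residue field of $\bar K$. In that case
$$v\Bigl(\sum f_i\tau^i\Bigr)=\min_iu(f_i)\qquad(f_i\in K).\tag{4}$$

*Step 1: the log discrepancy.* For a nonzero rational top form $\omega$ and a valuation $v=c\cdot\operatorname{ord}_E$, put $A(v,\omega)=c(1+\operatorname{ord}_E\omega)$. By the Hurwitz formula, this number is unchanged under finite field extensions.

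Let $\omega_Y$ be the standard volume form on the chart $x_1y_1\ne0$ of $Y$. We can write $\omega_Y=f\bigwedge_j d\log t_j$ with $f,t_j\in K$ and $u(f)=A_Y(u)$. For divisorial $u$, take the $t_j$ to be a uniformiser together with units lifting a transcendence basis of the residue field. For trivial $u$, take any transcendence basis.

By adjunction, the form
$$\omega=\tau^{m-1}\,\omega_Y\wedge d\tau\wedge dw_2\wedge\dots\wedge dw_e/w_1$$
has divisor $-n\,\pi^*\{y_1=0\}+(m-1)(E_1+E_2)$ on $X$. So $R_k=H^0(X,-k\operatorname{div}\omega)$ as a space of functions, and
$$A_X(v)-S_X(v)=A(v,\omega)-\lim_{k\to\infty}\tfrac1kS(v;R_k).\tag{5}$$

For $\zeta\in\bar K$, over the field $\mathbb C(X)(\zeta)$ we have
$$\omega=\tau^{m-1}f\,(\tau-\zeta)\frac{w_2\cdots w_e}{w_1}\ \bigwedge_jd\log t_j\wedge d\log(\tau-\zeta)\wedge\bigwedge_{j\ge2}d\log w_j.$$
A wedge of logarithmic differentials has at most a simple pole along any divisor. Taking the supremum over $\zeta$, we find that $\delta$ is finite and
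$$A(v,\omega)\ge A_Y(u)+\delta+(e-2)\nu.\tag{6}$$

*Step 2: removing $w$.* The filtration of $R_k$ by $v$ consists of $\mathrm O(e)$-submodules. By (2), each has the form $\bigoplus_d\mathcal H_d\otimes V'_d$ with $V'_d\subset V_{k,d}$. By irreducibility, $v$ is constant on $\mathcal H_d\setminus0$. Its value there is $d\nu$: this is clear for $e=1$, and for $e\ge2$ we have $(w_1+\sqrt{-1}\,w_2)^d\in\mathcal H_d$. Hence
$$S(v;R_k)=\mathbb E_k\bigl[d\nu+S(v;V_{k,d})\bigr].\tag{7}$$

*Step 3: removing $\tau$.* Let $V=\bigoplus_i\tau^iV_i$, where $V_i\subset K$ has dimension $N_i$ over $\mathbb C$. We claim that
$$\dim V\cdot S(v;V)\le\sum_iN_i\,S(u;V_i)+\delta\sum_{i<i'}\min(N_i,N_{i'}).\tag{8}$$
For $\delta=0$ this follows from (4). Otherwise choose $\zeta\in\bar K$ with $v(\tau-\zeta)>0$. Then $v(\zeta)=0$. Put $T=\tau/\zeta$.

First consider a polynomial $F=\sum c_l(T-1)^l\in\bar K[T]$, and suppose that $g=\min_l v(c_l)$ is attained at $l=o$. Then
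$$v(F)\le g+o\,\delta.\tag{9}$$
To see this, factor $F$ as a constant of value $g$ times linear factors whose coefficients have minimal value $0$. At most $o$ of these factors have a reduction vanishing at $T=1$, and each such factor has value at most $\delta$. The other factors have value $0$.

Now choose a complete flag of the $\mathbb C$-vector space $\sum_i\zeta^iV_i\subset\bar K$ refining the filtration by $v$. Let $g_j$ be the value on its $j$-th one-dimensional quotient. Let $I_j$ be the set of $i$ for which the induced filtration of $\zeta^iV_i$ has nonzero $j$-th quotient.

The flag filters $V=\bigoplus T^i\zeta^iV_i$ coefficientwise, with $j$-th quotient $\langle T^i:i\in I_j\rangle$. Refine this filtration by the order of vanishing at $T=1$. By the Vandermonde determinant, the orders in the $j$-th quotient are $0,1,\dots,|I_j|-1$. Apply (9) to a basis compatible with both the refined filtration and $v$. This gives
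$$\dim V\cdot S(v;V)\le\sum_j|I_j|\,g_j+\delta\sum_j\binom{|I_j|}2.$$
The first sum equals $\sum N_iS(u;V_i)$. A pair $\{i,i'\}$ lies in at most $\min(N_i,N_{i'})$ of the sets $I_j$. This proves (8).

Combining (3), (7) and (8), we obtain
$$\lim_{k\to\infty}\tfrac1kS(v;R_k)\le(e-2+2\theta)\nu+\bar S(u)+\eta\delta.\tag{10}$$

*Step 4: the value of $q$.* We claim that $v(q)\le\frac12u(\Delta)+\delta$. If $a=0$, then $c=0$ and the claim is clear. Otherwise write $q=a(\tau-\zeta_1)(\tau-\zeta_2)$ with $v(\tau-\zeta_1)\le v(\tau-\zeta_2)\le\delta$. Then $v(\tau-\zeta_1)\le v(\zeta_1-\zeta_2)$, and the claim follows from $4\Delta=a^2(\zeta_1-\zeta_2)^2$.

*Step 5: conclusion.* By (5), (6) and (10),
$$\begin{aligned}A_X(v)-S_X(v)\ \ge\ &\Bigl[A_Y(u)-\bar S(u)-\tfrac\theta2u(\Delta)\Bigr]+\theta\Bigl[\tfrac12u(\Delta)+\delta-v(q)\Bigr]\\&+\theta\bigl[v(q)-2\nu\bigr]+(1-\theta-\eta)\,\delta.\end{aligned}$$
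All four terms are nonnegative. Suppose that they all vanish. Then $\delta=0$ by Lemma 3.2, so (4) holds.

If $u$ were nontrivial, Proposition 4.1 would show that its centre is a point $p_i$ with $q_i=(x_i+y_i)^2$. Then $u(\Delta)>0$, while $v(q)=0$ by (4). The second term would be positive.

So $u$ is trivial, and $v$ is trivial on $K(\tau)$ by (4). The third term then gives $\nu=0$. By Step 2, $v$ vanishes on $R_k\setminus0$ for all $k\ge2$. So $v$ is trivial, a contradiction.

Thus $A_X(v)>S_X(v)$, and (K2) finishes the proof. ∎

## 5. Proof of Proposition 4.1

### Degenerating linear systems

A *system* on $\mathbb C^N$ is a finite formal sum $\mathcal V=\sum t_j[V_j]$, where $t_j\in\mathbb Q_{\ge0}$ and each $V_j\neq0$ is a finite-dimensional space of polynomials. Put $S(u;\mathcal V)=\sum t_jS(u;V_j)$. A *basis divisor* of $\mathcal V$ is
$$\sum_j\frac{t_j}{\dim V_j}\sum_{f\in B_j}\operatorname{div}f,$$
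where $B_j$ is a basis of $V_j$. We say that $\mathcal V$ is *lc at $0$* if all its basis divisors are log canonical at $0$. Equivalently, $A(u)\ge S(u;\mathcal V)$ for all divisorial $u$ whose centre contains $0$.

Give the coordinates nonnegative integer weights. Let $\operatorname{gr}^lV$ consist of the weight $l$ parts of those elements of $V$ that have no terms of smaller weight. The *degeneration* of $\mathcal V$ replaces each $[V]$ by
$$\sum_l\frac{\dim\operatorname{gr}^lV}{\dim V}\,[\operatorname{gr}^lV].$$
To degenerate *along* a coordinate, or along a pair of coordinates, means to give them weight $1$ and all others weight $0$.

**Lemma 5.1.** If a degeneration of $\mathcal V$ is lc at $0$, so is $\mathcal V$.

*Proof.* Given $u$, choose bases compatible with both $u$ and the weight filtration. Let $D$ be the resulting basis divisor. The lowest weight parts give a basis divisor $D_0$ of the degeneration. It is the limit of $D$ under a one-parameter group fixing $0$. By semicontinuity $D$ is lc at $0$, so $A(u)\ge u(D)=S(u;\mathcal V)$. ∎

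Let $\mathcal S_k=\frac1k\mathbb E_k[W_{|\alpha|,|\beta|}]$, viewed as a system on an affine chart of $Y$. Since the spaces $W_{i,j}$ are $\mathrm{GL}_m\times\mathrm{GL}_m$-invariant, we may compute with monomials in any linear coordinates on the two factors.

For $h=h_i$, let $\mathcal S_k^h$ be obtained by replacing each space in $\mathcal S_k$ by its two $h$-eigenspaces, weighted by dimension. As $u$ is $h$-invariant,
$$S(u;\mathcal S_k^h)=S(u;\mathcal S_k).$$

We will also use an elementary count.

> $(*)$ Let nonnegative integers $\alpha_i,\alpha_j,\beta_i,\beta_j$ vary with $\alpha_i+\alpha_j$, $\beta_i+\beta_j$ and $\alpha_j+\beta_j$ fixed. Then $\alpha_j$ takes $L+1$ consecutive values, where $L=\min(\alpha_i,\beta_j)+\min(\alpha_j,\beta_i)$. Moreover $\mathbb E_k[L/2]/k\to\kappa$.

Below, multiplicities of basis divisors are stated up to errors that tend to $0$ as $k\to\infty$, uniformly in the bases.

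Let $Z$ be the centre of $u$. It is irreducible and $G$-invariant. Let $p=([\mathbf x],[\mathbf y])$ be a general point of $Z$. By $\iota$-invariance, $\mathbf x$ and $\mathbf y$ have the same support $J\subset\{1,\dots,m\}$, and $a(\mathbf x)=0$ if and only if $c(\mathbf y)=0$.

In Cases 1 and 2 we find $t>1$ such that $t(\mathcal S+\frac\theta2[\Delta])$ is lc at $p$ for all large $k$, where $\mathcal S$ is $\mathcal S_k$ or $\mathcal S_k^h$. Since $A_Y(u)>0$, this gives the strict inequality.

### Case 1: $\Delta(p)\ne0$

Choose coordinates in which $p$ is the origin of a standard chart. Degenerate along each coordinate in turn. Then $\mathcal S_k$ becomes the sum of the coordinate hyperplanes, each with multiplicity $\sigma<1$, and $\Delta$ becomes a constant. Lemma 5.1 applies.

### Case 2: $\Delta(p)=0$ and $|J|\ge2$

For $i\in J$, put
$$\mathbf t_i=(a_i,b_i,c_i)=(\lambda_i\mathbf x_i^2,\ \mu_i\mathbf x_i\mathbf y_i,\ \lambda_i\mathbf y_i^2)\ne0,$$
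and let $\mathbf t_0=(a_0,b_0,c_0)=\sum_{i\in J}\mathbf t_i$. Since $|J|\ge2$, we can fix $i\in J$ with $\mathbf t_i\ne\mathbf t_0$. Put $h=h_i$.

Take new coordinates $x$ dual to a basis consisting of $\mathbf x$, $h\mathbf x$ and $m-2$ vectors fixed by $h$. Do the same for $y$. Then $h$ exchanges $x_1\leftrightarrow x_2$ and $y_1\leftrightarrow y_2$, and fixes the other coordinates. The point $p$ is the origin of the chart $x_1=y_1=1$.

Degenerate along each $x_j$ and each $y_j$ with $j\ge3$, and then along the pair $(x_2,y_2)$.

*The discriminant.* Put $s=\frac{1-x_2}{1+x_2}$ and $s'=\frac{1-y_2}{1+y_2}$. On the $(x_2,y_2)$-plane, $\Delta$ is a unit times
$$\bigl(b_0+b_i(ss'-1)\bigr)^2-\bigl(a_0+a_i(s^2-1)\bigr)\bigl(c_0+c_i(s'^2-1)\bigr).\tag{11}$$

If $\mathbf t_0=0$, the lowest part of (11) is $4b_i^2(x_2+y_2)^2-16a_ic_i\,x_2y_2$. This form is nonzero and symmetric in $x_2,y_2$.

If $\mathbf t_0\ne0$, then $a_0c_0=b_0^2\ne0$. The linear part of (11) in $s-1$ and $s'-1$ is
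$$2b_0^2\Bigl[\Bigl(\frac{b_i}{b_0}-\frac{a_i}{a_0}\Bigr)(s-1)+\Bigl(\frac{b_i}{b_0}-\frac{c_i}{c_0}\Bigr)(s'-1)\Bigr].$$
If it vanishes, then $\mathbf t_i=\varepsilon\mathbf t_0$ with $\varepsilon\ne0,1$, and (11) equals $-b_0^2\,\varepsilon(1-\varepsilon)(s-s')^2$.

In every case, $\Delta$ degenerates to a nonzero form in $x_2,y_2$ of degree at most $2$ that is divisible by neither $x_2^2$ nor $y_2^2$.

*The system $\mathcal S_k^h$.* The eigenspaces are spanned by the polynomials
$$\bigl(x_2^{\alpha_2}y_2^{\beta_2}\pm x_2^{\alpha_1}y_2^{\beta_1}\bigr)\prod_{j\ge3}x_j^{\alpha_j}y_j^{\beta_j}.$$
Call $(\alpha,\beta)$ *low* if $\alpha_2+\beta_2<\alpha_1+\beta_1$. Exponents with $\alpha_2+\beta_2=\alpha_1+\beta_1$ have proportion tending to $0$, and contribute only to the error.

Apart from these, each eigenspace degenerates to the spans of the low monomials with fixed $\alpha_2+\beta_2$ and fixed $\alpha_j,\beta_j$ for $j\ge3$. So averages are now taken over low exponents. This does not change the limiting average of any quantity invariant under exchanging the indices $1$ and $2$ in both $\alpha$ and $\beta$.

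A basis divisor of the degeneration of $\mathcal S_k^h$ therefore consists of:

* the hyperplanes $x_j=0$ and $y_j=0$ for $j\ge3$, each with multiplicity $\sigma$;
* pullbacks of lines through $0$ in the $(x_2,y_2)$-plane, with total multiplicity $2\gamma$.

The two axes have multiplicity at most the averages of $\alpha_2/k$ and $\beta_2/k$ over low exponents. By the symmetry $\alpha\leftrightarrow\beta$, both averages tend to $\gamma$. Along any other line, a span of $L+1$ consecutive binary monomials has vanishing orders $0,\dots,L$. By $(*)$, such a line has multiplicity at most $\kappa$.

Now add $\frac\theta2$ times the degeneration of $\Delta$. Each component has multiplicity at most
$$\max\{\sigma,\ \gamma+\theta/2,\ \kappa+\theta\}<1,$$
and the lines have total multiplicity at most $2\gamma+\theta<2$. A sum of concurrent lines in a plane is lc if each multiplicity is at most $1$ and the total is at most $2$. So these divisors remain lc after multiplication by a fixed $t>1$. Lemma 5.1 settles this case.

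### Case 3: $\Delta(p)=0$ and $|J|=1$

Renumber so that $Z=\{p_m\}$. Then $q_m=(x_m+y_m)^2$. Every other $q_i$ is nondegenerate, since otherwise a transposition in $G$ would move $Z$. This is the exceptional case of the proposition, so we need only the weak inequality.

In the chart $x_m=y_m=1$, the lowest part of $\Delta$ is $-g$, where
$$g=a'-2b'+c'$$
and primes denote the sums over $i<m$. Blow up the origin, with exceptional divisor $F\cong\mathbb P^{2m-3}$. Let $p'=[\mathbf x:\mathbf y]\in F$ be a general point of the centre of $u$ on the blow-up, where now $\mathbf x,\mathbf y\in\mathbb C^{m-1}$. By $\iota$-invariance they have the same support, so both are nonzero.

Fix a rational $t\in(0,1)$. Let $\mathcal S$ be $\mathcal S_k$ or $\mathcal S_k^h$, as specified below. Choose a basis divisor $D$ of $t(\mathcal S+\frac\theta2[\Delta])$ compatible with both $u$ and $\operatorname{ord}_F$. Since
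$$2(m-1)\sigma+\theta=2m-2-\tfrac{m-2}m\,\theta\le2m-2,$$
we have $\operatorname{ord}_FD\le2m-2=A_Y(F)$ for large $k$.

Let $\tilde D$ be the strict transform of $D$. It suffices to show that $(F,\tilde D|_F)$ is lc at $p'$ for large $k$. Inversion of adjunction then gives $A_Y(u)\ge u(D)$, and we let $k\to\infty$ and $t\to1$.

The divisor $\tilde D|_F$ is a basis divisor of $t(\mathcal S'+\frac\theta2[g])$. Here $\mathcal S'$ is obtained by splitting each space of $\mathcal S$ into homogeneous parts, that is, according to $\alpha_m+\beta_m$.

We will change the first $m-1$ coordinates in each factor so that $\mathbf x$ and $\mathbf y$ become the first basis vectors. Local coordinates on $F$ at $p'$ are then
$$z=x_1/y_1-1,\qquad\tilde x_j=x_j/x_1,\qquad\tilde y_j=y_j/y_1\qquad(2\le j<m),$$
and $x^\alpha y^\beta$ becomes
$$(1+z)^{|\alpha|-\alpha_m}\prod_{2\le j<m}\tilde x_j^{\alpha_j}\tilde y_j^{\beta_j}.$$

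**(a) Suppose that $a'(\mathbf x)$, $b'(\mathbf x,\mathbf y)$, $c'(\mathbf y)$ are not all zero.** Take $\mathcal S=\mathcal S_k$. Degenerate along each $\tilde x_j$ and each $\tilde y_j$, and then along $z$. The form $g$ becomes $z^l$ with $l\le2$.

Before the last step, each space is a monomial times a span of $L+1$ consecutive powers of $1+z$, with $L$ as in $(*)$ for the indices $1,m$. Its orders at $z=0$ are $0,\dots,L$. The final divisor is therefore supported on the coordinate hyperplanes, with multiplicities at most $\max\{\sigma,\kappa+\theta\}<1$. It is lc.

**(b) Suppose that all three vanish.** Then the support of $\mathbf x$ has at least two elements. Take $i$ in it, and put $h=h_i$ and $\mathcal S=\mathcal S_k^h$. Choose the coordinates as in Case 2, so that $h$ exchanges the indices $1$ and $2$.

On $\tilde x_j=\tilde y_j=0$ $(j\ge3)$, we have $x=(1+z)(\mathbf x+\tilde x_2h\mathbf x)$ and $y=\mathbf y+\tilde y_2h\mathbf y$. There $g$ is a linear form in $\tilde x_2,\tilde y_2$ with coefficients in $\mathbb C[z]$. At $z=0$ it equals
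$$-4\bigl[\mathbf x_i(\lambda_i\mathbf x_i-\mu_i\mathbf y_i)\,\tilde x_2+\mathbf y_i(\lambda_i\mathbf y_i-\mu_i\mathbf x_i)\,\tilde y_2\bigr],$$
where $\mathbf x_i,\mathbf y_i$ are the original coordinates. This is nonzero because $\lambda_i^2\ne\mu_i^2$.

Degenerate along each $\tilde x_j$ and each $\tilde y_j$ with $j\ge3$, then along the pair $(\tilde x_2,\tilde y_2)$, then along $z$, and finally along $\tilde x_2$. The form $g$ becomes $\tilde x_2$ or $\tilde y_2$, and every space becomes the span of one monomial.

As in Case 2, averages are taken over low exponents. So $\mathcal S'$ contributes $\gamma$ along $\tilde x_2=0$ and $\tilde y_2=0$, and $\sigma$ along the other hyperplanes $\tilde x_j=0$ and $\tilde y_j=0$. Before degenerating along $z$, a fixed monomial in $\tilde x,\tilde y$ occurs in a given space with at most $\alpha_m+\beta_m+1$ powers of $1+z$. So the multiplicity along $z=0$ is at most $\frac12\mathbb E(\alpha_m+\beta_m)=\sigma$.

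All final multiplicities are at most $\max\{\sigma,\gamma+\theta/2\}<1$, so the final divisor is lc.

In both subcases Lemma 5.1 shows that $\tilde D|_F$ is lc at $p'$. This proves Proposition 4.1. ∎

## 6. The moduli stack

By Lemmas 2.1 and 2.2, Proposition 4.2 and (K3), the variety $X_q$ is K-semistable for every $q\in\mathcal U$. We obtain a morphism
$$\Psi:[\mathcal U/\Gamma]\to\mathcal M^K.$$

**Lemma 6.1.** If $X_q$ and $X_{q'}$ are klt, every isomorphism $X_q\to X_{q'}$ is induced by a unique element of $\Gamma$.

*Proof.* The map $\pi:X_q\to Q_q$ is an isomorphism over a dense open set. So $Q_q$ is an integral quadric, hence normal. By Grothendieck–Lefschetz, $\operatorname{Pic}Q_q=\mathbb ZH$.

The nontrivial fibres of $\pi$ are $\mathbb P^{m-1}$ or $\mathbb P^{m-1}\times\mathbb P^{m-1}$. Their lines form two connected families, lying over the positive-dimensional quadrics $Q_q\cap\{x=0\}$ and $Q_q\cap\{y=0\}$. Their degrees against $(H,H_1,H_2)$ are $(0,1,0)$ and $(0,0,1)$. So any line bundle becomes numerically $\pi$-trivial after twisting by multiples of $H_1$ and $H_2$. It then descends to $Q_q$, by the relative base-point-free theorem. Thus $H,H_1,H_2$ generate $\operatorname{Pic}X_q$.

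A curve in a fibre of $X_q\to Y$ has degrees $(l,0,0)$ with $l>0$. Hence $H,H_1,H_2$ form a basis of $\operatorname{Pic}X_q$ and span the nef cone. Only $H$ among them is big. An isomorphism therefore preserves $H$. After composing with $\iota$ if necessary, it also preserves $H_1$ and $H_2$.

The isomorphism is thus induced by a unique projective transformation taking $Q_q$ to $Q_{q'}$. The two morphisms to $\mathbb P^{m-1}$ have connected fibres, so they are preserved up to automorphisms of $\mathbb P^{m-1}$. Consequently the pullback of $\langle x_1,\dots,x_m\rangle$ has a basis $l_1,\dots,l_m$ with $x_il_j=x_jl_i$ on $Q_q$.

The quadrics $x_il_j-x_jl_i$ vanish on $\{x=y=0\}$, while the equation of $Q_q$ does not. So they are identically zero, and $(l_i)$ is a constant multiple of $(x_i)$. The same holds for $y$.

The transformation therefore preserves $\{x=0\}$ and $\{y=0\}$. It also preserves their intersection, and the orthogonal complement $\{w=0\}$ of that intersection. So it is block diagonal. After scaling, its $w$-block is orthogonal, and it lies in $\Gamma$. ∎

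**Lemma 6.2.** The morphism $\mathcal U\to\mathcal M^K$ is smooth.

*Proof.* Let $X=X_q$ with $q\in\mathcal U$. Restrict the toric Euler sequence of $P$ to $X$:
$$0\to\mathcal O_X^{3}\to\mathcal O_X(H_1)^m\oplus\mathcal O_X(H_2)^m\oplus\mathcal O_X(E_1)\oplus\mathcal O_X(E_2)\oplus\mathcal O_X(H)^e\to T_P|_X\to0.$$
For $D\in\{0,H,H_i,E_i\}$, the divisor $D-K_X$ is nef and big. For instance,
$$E_1-K_X=(e+1)H+(m-2)H_1+(m-1)H_2.$$
Kawamata–Viehweg vanishing gives $H^1(X,T_P|_X)=0$.

Let $R'\to R$ be a small extension of local Artinian $\mathbb C$-algebras with kernel $I$. Let $q_R$ be a deformation of $q$ over $R$, and let $\mathcal X'$ be a flat lifting of $X_{q_R}$ to $R'$. By the vanishing above, the embedding $X_{q_R}\subset P_R$ extends to an embedding $\mathcal X'\subset P_{R'}$.

The image is a relative Cartier divisor. Its class is $2H$, because $H^1(P,\mathcal O_P)=0$. So it is given by a quadratic form in $x,y,w$ congruent to $\sum w_j^2-q_R$ modulo $I$. Complete the square by a substitution $w_j\mapsto w_j+l_j(x,y,w)$, where the $l_j$ are linear with coefficients in $I$. This is an automorphism of $P_{R'}$ that is the identity over $R$. It brings the equation to the form $\sum w_j^2-q_{R'}$, with $q_{R'}$ lifting $q_R$. This verifies the infinitesimal criterion for smoothness. ∎

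**Proof of the Theorem.** The unstable cases were settled in Section 3.

By Lemmas 6.1 and 6.2, $\Psi$ is smooth and fully faithful on $\mathbb C$-points. Its nonempty fibres are thus reduced points, and $\Psi$ is an open immersion. Let $\mathcal N$ be its image, and let $N$ be the image of $\mathcal N$ in $M^K$. By Lemma 2.2 and Proposition 4.2, the closed points of $N$ are exactly the $X_q$ with $q\in\mathcal D$.

A $\mathbb C$-point of $\mathcal M^K$ lying over $N$ has such an $X_q$ in its closure. It therefore belongs to the open substack $\mathcal N$. So $\mathcal N$ is the full preimage of $N$. It follows that $N$ is open in $M^K$ and is the good moduli space of $\mathcal N$.

Being the image of the compact set $\mathcal D$, the set $N$ is also closed. It is integral, because $\mathcal U$ is. So $N$ and $\mathcal N$ are connected components. This proves part 3.

The $\Gamma$-invariant morphism $q\mapsto[F_q]$ descends to $N\to\mathbb P^m$. This map is injective by Lemma 2.2, and surjective because every binary form is a product of linear forms. A bijective morphism from an integral projective variety to $\mathbb P^m$ is an isomorphism, by Zariski's main theorem. This proves part 4.

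Now let $X_q$ be K-semistable, with $q$ arbitrary. Since $\mathcal U$ is dense among all forms and $\mathcal N$ is closed, $X_q\cong X_{q'}$ for some $q'\in\mathcal U$. Lemma 6.1 gives $q\in\mathcal U$, which proves part 1. If $X_q$ is K-polystable, we may take $q'$ diagonal. Lemma 6.1 and Proposition 4.2 then give part 2. ∎

**Proof of the Corollary.** Put $e=n-2m+2$. By transversality, the linear spans of $Z_1$ and $Z_2$ meet in a $\mathbb P^{e-1}$ on which the quadratic form is nondegenerate. Splitting off this subspace orthogonally, we write the quadric as $Q_q$, with $Z_1=Q_q\cap\{x=0\}$ and $Z_2=Q_q\cap\{y=0\}$.

Smoothness of $Z_1$ and $Z_2$ gives $F_q(1,0)=\det a\det c\ne0$. So $X_q$ is integral by Lemma 2.1. It is therefore the closure of the graph of $Q_q\dashrightarrow Y$, which is $X$. The Theorem and Lemma 2.2 now give the result. ∎
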